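# Complete long-time expansions for the focusing coupled Kundu–Eckhaus equation with arbitrary Schwartz data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove long-time expansions to all orders for the $n$-component focusing coupled Kundu–Eckhaus (CKE) equation and the gauge-equivalent Manakov system. The initial datum is an arbitrary Schwartz function: spectral singularities and infinitely many eigenvalues of any multiplicities are allowed. The expansions hold on every ray $x=-4\xi t$ for which $\xi$ is not a spectral singularity, uniformly on closed, possibly unbounded, sets of such rays. Off the soliton rays, the error after the leading term is $O(t^{-3/2}\log^2t)$ for the solution and $O(t^{-1}\log t)$ for the cumulative mass. Both orders are optimal. We also show that every Schwartz function is the radiation profile of exactly one solution without eigenvalues or spectral singularities.

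## 1. Introduction

The inverse scattering transform expresses the long-time behavior of an integrable equation through its scattering data. For the scalar nonlinear Schrödinger (NLS) equation, Zakharov and Manakov [1] found the leading term, and Segur and Ablowitz [2] found the formal series that follows it. The steepest descent method for Riemann–Hilbert (RH) problems [3] led to a proof of such series [4]. For small data, Jendrej and Salvi [5] recently obtained them without integrability.

The vector analogue is the coupled NLS (CNLS), or Manakov, system [6]. Let $n\ge1$ and $\mathcal S=\mathcal S(\mathbb R;\mathbb C^{1\times n})$. The Cauchy problem is
$$
iw_t+w_{xx}+2|w|^2w=0,\qquad w(\cdot,0)=w_0\in\mathcal S, \tag{1}
$$
and its Lax pair is
$$
\begin{gathered}
\psi_x=(ik\sigma+U)\psi,\qquad \psi_t=(2ik^2\sigma+2kU+iU_x\sigma+iU^2\sigma)\psi,\\
\sigma=\operatorname{diag}(-1,\mathbb I_n),\qquad U=i\begin{pmatrix}0&w\\ w^\dagger&0\end{pmatrix}.
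\end{gathered}\tag{2}
$$
We write $*$ for complex conjugation and $\dagger$ for the adjoint.

Geng and Liu [7] applied steepest descent to (1) with $n=2$. Huang, Ling, and Zhang [8] included solitons, and Huang, Ling, and Su [9] reached the error $O(t^{-3/4})$ for data in $H^{1,1}$. These works exclude spectral singularities and allow at most finitely many simple eigenvalues. Schwartz data need not satisfy these conditions [10]; see Kamvissis [11] for a scalar problem with real singularities.

The CKE equation [12] adds quintic and derivative terms with a real parameter $\lambda$:
$$
iq_t+q_{xx}+2|q|^2q+\lambda^2|q|^4q-2i\lambda(|q|^2q)_x+2i\lambda(q_xq^\dagger)q=0,\qquad q(\cdot,0)=q_0\in\mathcal S. \tag{3}
$$
It is related to (1) by
$$
q=we^{i\lambda I},\qquad I(x,t)=\int_{-\infty}^x|w(y,t)|^2\,dy. \tag{4}
$$
Qiu and Wang [13] found the leading terms of $q$ and $I$, each with error $O(t^{-1}\log t)$. Their theorem concerns $n=2$, bounded $x/t$, and data with neither eigenvalues nor spectral singularities.

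We remove these three restrictions and obtain all orders. Theorem 1 treats the radiation and determines the optimal errors. Theorem 2 proves asymptotic completeness for the data considered in [13]. Theorem 3 gives all orders along the soliton rays.

The proof has two parts. First we construct solutions from a prescribed profile, as Lindblad and Soffer [14] did for the scalar equation (see also [15]). We then compute their scattering data at large time, following the strategy of [1] and of Buslaev and Sukhanov [16]. To invert this computation, we show that the matrix factor $\delta$ of [7, 13] solves a linear differential equation in the stationary point. Thus $\delta$ is a multiplicative integral in the sense of Potapov [17].

Second, we compare an arbitrary solution with one of these special solutions on an interval of velocities. The comparison uses almost holomorphic extensions, in the spirit of [18], and the rational dressing factors familiar from [19].

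We use the notation
$$
\xi=-\frac{x}{4t},\quad L=\log(8t),\quad \epsilon=(8t)^{-1/2},\quad\theta=2t\xi^2,\quad \Phi=kx+2k^2t=2t(k-\xi)^2-\theta,
$$
and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. A prime denotes $\partial_\xi$, and $F^{[1]}$ is the coefficient of $k^{-1}$ in $F(k)$ at infinity. Set $F^\sharp(k)=F(k^*)^\dagger$, and call a square matrix function *para-unitary* if $F^\sharp F=\mathbb I$. The open upper and lower half-planes are $\mathbb C_\pm$.

Let $a$ and $b$ be the $n\times n$ and $1\times n$ scattering coefficients of $w_0$, defined in Section 3.1. Let $\kappa_j$ be the zeros of $\det a$ in $\mathbb C_-$, repeated according to multiplicity, and put
$$
Z=\{k\in\mathbb R:\det a(k)=0\},\qquad \Lambda=Z\cup\{\operatorname{Re}\kappa_j\}.
$$
Both sets are compact and have measure zero. We call $w_0$ *regular* if $\Lambda=\emptyset$. On $\mathbb R\setminus Z$, define
$$
\gamma=ba^{-1},\qquad \rho=\frac1{2\pi}\log(1+|\gamma|^2).
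$$
The canonical factorization [20, Chapter II] of the bounded function $\det a$ is
$$
\det a(k)=\prod_j\frac{k-\kappa_j}{k-\kappa_j^*}\;\exp\Big(\frac i2\int_{\mathbb R}\frac{2\rho(\eta)\,d\eta+d\mathfrak m_s(\eta)}{k-\eta}\Big),\qquad k\in\mathbb C_-, \tag{5}
$$
where $\mathfrak m_s\ge0$ is a finite measure supported on $Z$. Let $\mathfrak m$ be the sum of $2\rho\,d\eta$, $\mathfrak m_s$, and point masses $4|\operatorname{Im}\kappa_j|$ at $\operatorname{Re}\kappa_j$. Set
$$
I_0(\xi)=\mathfrak m\big((\xi,\infty)\big).
$$

For $\xi\notin\Lambda$, Lemma 5 provides a unique factorization
$$
a(k)=\delta(k;\xi)\,\check\delta(k;\xi),\qquad k\in\xi-i(0,\infty), \tag{6}
$$
with the following properties. The factors $\delta$ and $\check\delta$ are bounded, holomorphic and para-unitary in $\operatorname{Re}k>\xi$ and $\operatorname{Re}k<\xi$, respectively. They are continuous up to the boundary except at $\xi$, and $\delta\to\mathbb I$ as $k\to+\infty$. The *profile* of $w_0$ is
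$$
\begin{aligned}
W(\xi)&=c(\rho(\xi))\lim_{\tau\downarrow0}\tau^{2i\rho(\xi)}\gamma(\xi)\,(\delta\det\delta)(\xi+\tau;\xi),\\
c(\rho)&=(2\pi)^{-1/2}e^{-3\pi i/4-\pi\rho/2}\,\Gamma(1-i\rho).
\end{aligned}\tag{7}
$$
Since $|c(\rho)|^2=\rho/(e^{2\pi\rho}-1)$, we have $|W|^2=\rho$.

**Theorem 1.** *Let $q_0\in\mathcal S$ be arbitrary, and let $q$ solve (3). The limit (7) exists and is smooth on $\mathbb R\setminus\Lambda$. For every closed set $K\subset\mathbb R$ disjoint from $\Lambda$ and all integers $p,N\ge0$,*
$$
q=\frac{e^{4i\xi^2t+i\rho L+i\lambda I_0}}{\sqrt{2t}}\Big[W+\sum_{j=1}^p\frac{X_j}{t^j}+O\Big(\frac{L^{2p+2}}{t^{p+1}\langle\xi\rangle^{N}}\Big)\Big], \tag{8}
$$
$$
I=I_0+\sum_{j=1}^p\frac{I_j}{t^j}+O\Big(\frac{L^{2p+1}}{t^{p+1}\langle\xi\rangle^{N}}\Big) \tag{9}
$$
*as $t\to+\infty$, uniformly for $\xi\in K$. Here $X_j$ and $I_j$ are polynomials in $L$ of degrees at most $2j$ and $2j-1$. Their coefficients are polynomials in $\lambda$, $W$, $W^\dagger$ and derivatives, obtained from (11), (13) and (4). In particular, $X_1=Y_1+i\lambda I_1W$, where*
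$$
\begin{aligned}
I_1&=-\tfrac14\big[\rho\rho'(L+1)+\operatorname{Im}(W'W^\dagger)\big],\\
16Y_1&=i\big[\rho'^2(L^2+2L+2)-2(L+2)(\rho\rho')'-2\operatorname{Im}(W''W^\dagger)\big]W\\
&\quad+(L+1)(2\rho'W'+\rho''W)-iW''.
\end{aligned}
$$

For regular data one may take $K=\mathbb R$, and for $n=2$ the leading terms are then those of [13]. The case $\lambda=0$ gives the result for (1).

Section 2 constructs solutions with a prescribed profile. Section 3 identifies them with the regular solutions. Section 4 reduces general data to regular data, and Section 5 proves Theorem 1. Section 6 treats the soliton rays.

## 2. Gauge equivalence and the final-state problem

### 2.1. Gauge equivalence

Problems (1) and (3) have unique solutions in $C^1([0,\infty);\mathcal S)$, and (4) is a bijection between them. This is proved in [13, Section 2] for $n=2$. The gauge computation does not involve $n$. The existence proof rests on the local $H^1$ theory and the conservation of mass and energy. Both therefore apply to every $n$.

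Let $\Sigma^m$ be the space with norm $\|f\|_m=\sum_{j+l\le m}\|\xi^j\partial^lf\|_{L^2}$. For $m\ge1$ it is an algebra. We use the standard fact that the flow of (1) preserves it in both time directions.

### 2.2. Solutions with a prescribed profile

Here $W\in\mathcal S$ is arbitrary and $\rho=|W|^2$. Write
$$
w=(2t)^{-1/2}e^{2i\theta}V(\xi,t),\qquad V=e^{i\rho L}Y,\qquad\nabla=\partial_\xi+i\rho'L.
$$
Equation (1) becomes
$$
Y_t=\frac{i}{16t^2}\nabla^2Y+\frac it\,\mathcal C(Y),\qquad\mathcal C(Y)=(|Y|^2-\rho)Y. \tag{10}
$$
Substituting $Y=\sum_jt^{-j}Y_j(\xi,L)$ with $Y_0=W$ gives
$$
(j-\partial_L+\mathcal N)Y_j=-\frac i{16}\nabla^2Y_{j-1}-i\sum_{\substack{j_1+j_2+j_3=j\\ j_1,j_2,j_3<j}}Y_{j_1}Y_{j_2}^\dagger Y_{j_3},\qquad j\ge1, \tag{11}
$$
where $\mathcal Nf=2i\operatorname{Re}(fW^\dagger)W$.

The real-linear map $\mathcal N$ satisfies $\mathcal N^2=0$. On polynomials in $L$, the operator on the left of (11) therefore has the inverse
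$$
(j-\partial_L)^{-1}-(j-\partial_L)^{-2}\mathcal N.
$$
By induction, $Y_j$ is a polynomial in $L$ of degree at most $2j$ with Schwartz coefficients. The case $j=1$ gives the formula in Theorem 1. Put $Y^{(p)}=\sum_{j\le p}t^{-j}Y_j$.

**Proposition 1.** *There is a global Schwartz solution $w^W$ of (1) such that, for every $p$ and $m$,*
$$
\|Y-Y^{(p)}\|_m=O(t^{-p-1}L^{2p+2}). \tag{12}
$$
*Its cumulative mass satisfies (9) uniformly on $\mathbb R$, with $I_0(\xi)=2\int_\xi^\infty\rho$.*

*Proof.* Let $\mathcal P(t,s)$ be the propagator of $f_t=\frac{i}{16t^2}\nabla^2f$. Multiplication by $e^{i\rho L}$ turns this into a Schrödinger equation with a real Schwartz potential. Hence $\mathcal P$ exists on $\Sigma^m$ and is unitary on $L^2$. For $j+l\le m$,
$$
\|[\nabla^2,\xi^j\partial^l]f\|_{L^2}\le CL^2\|f\|_m.
$$
Since $L^2/t^2$ is integrable, Gronwall's inequality bounds $\mathcal P(t,s)$ on $\Sigma^m$ by a constant $C_m$ for all $t,s\ge1$.

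The function $Y^{(p)}$ solves (10) up to a residual $r_p=O(t^{-p-2}L^{2p+2})$ in $\Sigma^m$. We seek $h=Y-Y^{(p)}$ as a solution of
$$
h(t)=-\int_t^\infty\mathcal P(t,s)\Big[\frac is\big(\mathcal C(Y^{(p)}+h)-\mathcal C(Y^{(p)})\big)+r_p\Big]ds.
$$
On the ball $\|Y-W\|_m\le1$, the map $\mathcal C$ has a Lipschitz constant $K_m$ that does not depend on $p$. Choose increasing positive integers $p_m\ge2C_mK_m$. For $p\ge p_m$ and large $T$, the right side is a contraction, with constant $1/2$, on the set $\sup_{t\ge T}t^p\|h(t)\|_m\le1$.

Any two solutions obtained in this way differ by $O(t^{-p_1})$ in $\Sigma^1$. The contraction estimate for $m=1$ shows that they coincide. We thus obtain a single solution, which lies in every $\Sigma^m$ at all times. Taking more terms than required gives (12).

Finally, $I=2\int_\xi^\infty|Y|^2$, and (10) gives $\partial_t|Y|^2=-(8t^2)^{-1}\partial_\xi\operatorname{Im}(\nabla Y\,Y^\dagger)$. Therefore
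$$
I=2\int_\xi^\infty\rho\,d\eta-\int_t^\infty\operatorname{Im}(\nabla Y\,Y^\dagger)(\xi,s)\,\frac{ds}{4s^2}. \tag{13}
$$
Inserting (12) proves (9), the bound on the degree of $I_j$, and the formula for $I_1$. ∎

## 3. Direct scattering and asymptotic completeness

### 3.1. Jost solutions and scattering data

We recall standard consequences of the Volterra equations; see [7, Section 2] and [13, Sections 3 and 5]. They hold for every $n$ and require no spectral assumption.

For real $k$, let $\mu_\pm e^{i\Phi\sigma}$ solve (2), with $\mu_\pm\to\mathbb I$ as $x\to\pm\infty$. Then $\mu_\pm\in SU(n+1)$, and
$$
\mu_-=\mu_+e^{i\Phi\sigma}s(k)e^{-i\Phi\sigma}
$$
with $s$ independent of $(x,t)$. In the $1+n$ block decomposition, $a=s_{22}$ and $b=s_{12}$. We have $b\in\mathcal S$, and all derivatives of $a$ are bounded on $\mathbb R$. Unitarity gives $a^\dagger a=\mathbb I-b^\dagger b$ and $|\det a|^2=1-|b|^2$. Off $Z$ it gives
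$$
aa^\dagger=(\mathbb I+\gamma^\dagger\gamma)^{-1},\qquad |\det a|=e^{-\pi\rho}. \tag{14}
$$

Let $\mu_{\pm,1}$ be the first column of $\mu_\pm$, and let $\mu_{\pm,2}$ be the remaining block. The functions $\mu_{+,1},\mu_{-,2},a$ are holomorphic in $\mathbb C_-$, and $\mu_{-,1},\mu_{+,2}$ are holomorphic in $\mathbb C_+$. They are smooth up to $\mathbb R$ and tend to the corresponding blocks of $\mathbb I$ as $k\to\infty$. The four Jost blocks have full rank. By the maximum principle, their operator norms are at most one for all $(x,t)$.

In $\overline{\mathbb C}_-$, away from the zeros of $\det a$, set $M=(\mu_{+,1},\mu_{-,2}a^{-1})$. Then $\det M=1$, and $M\to\mathbb I$ as $x\to+\infty$ when $k\in\mathbb C_-$. Moreover,
$$
M=\mu_+\begin{pmatrix}1&e^{-2i\Phi}\gamma\\0&\mathbb I\end{pmatrix}\quad\text{on }\mathbb R\setminus Z, \tag{15}
$$
$$
M^{[1]}_{12}=\frac w2,\qquad M^{[1]}_{11}=\frac i2\int_x^\infty|w|^2\,dy,\qquad(\det a)^{[1]}=\frac i2\|w\|_{L^2}^2. \tag{16}
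$$
Comparing the last identity with (5) gives $\mathfrak m(\mathbb R)=\|w\|_{L^2}^2$. For regular data, $\gamma\in\mathcal S$, and $M^{\pm1}$ is bounded uniformly in $(x,t,k)$.

We shall often use Schwarz reflection. If $F^{\pm1}$ is holomorphic and locally bounded below a real interval, with unitary boundary values, then $F$ extends across the interval as a para-unitary function.

### 3.2. The matrix factor

Let $\gamma\in\mathcal S$ be arbitrary. Put $g=\gamma^\dagger\gamma$ and $A=\frac1{2\pi}\log(\mathbb I+g)$, so that $\gamma A=\rho\gamma$ and $\operatorname{tr}A=\rho$. Consider the RH problem
$$
\delta_+=(\mathbb I+g)\delta_-\quad\text{on }(-\infty,\xi),\qquad\delta(\infty;\xi)=\mathbb I, \tag{17}
$$
where $\delta_\pm$ are the boundary values from $\mathbb C_\pm$. For $n=2$, part (i) below is in [7] and [13, Lemmas 2 and 7]. We include its proof because part (ii) uses the same formulas.

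**Lemma 1.** (i) *Problem (17) has a para-unitary solution, bounded uniformly in $\xi$, with $\delta_-\delta_-^\dagger=(\mathbb I+g)^{-1}$ on the cut. There is a unitary $E(\xi)$ such that*
$$
F(\tau;\xi):=\tau^{iA(\xi)}\delta(\xi+\tau;\xi)\to E(\xi)\qquad(\tau\to0,\ \operatorname{Re}\tau>0),
$$
*uniformly in $\xi$.*

(ii) *The function $E$ is smooth with bounded derivatives. Hence $W=c(\rho)\gamma E\det E$ belongs to $\mathcal S$. For $k\notin(-\infty,\xi]$,*
$$
\partial_\xi\delta(k;\xi)=\delta(k;\xi)\,\frac{iW(\xi)^\dagger W(\xi)}{k-\xi},\qquad\delta(k;-\infty)=\mathbb I. \tag{18}
$$

*Proof.* (i) Let $g_\xi(\eta)=g(\xi+\eta)\mathbf 1_{\eta<0}$, and let $P_-$ be the orthogonal projection of $L^2$ onto the Hardy space of $\mathbb C_-$. For $f_\xi=\delta_-(\xi+\cdot\,;\xi)-\mathbb I$, problem (17) reads
$$
(1+P_-g_\xi)f_\xi=-P_-g_\xi,\qquad\delta(\xi+\tau;\xi)=\mathbb I+\frac1{2\pi i}\int\frac{g_\xi(\mathbb I+f_\xi)}{\eta-\tau}\,d\eta. \tag{19}
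$$
The operator $1+P_-g_\xi$ is at least $1$ on the range of $P_-$, so (19) is uniquely solvable.

The product $\delta^\sharp\delta$ has no jump and hence equals $\mathbb I$. This gives the boundary identity. The boundary values, and therefore $\delta^{\pm1}$, are bounded uniformly in $\xi$.

The bounded function $F$ has on $\eta<0$ the jump
$$
j_\xi(\eta)=\eta_+^{iA(\xi)}\,[g(\xi+\eta)-g(\xi)]\,(\mathbb I+f_\xi(\eta))=O(\min\{|\eta|,1\}).
$$
Cauchy's formula gives
$$
F(\tau;\xi)=\delta(\xi+1;\xi)+\frac1{2\pi i}\int_{-\infty}^0j_\xi(\eta)\Big(\frac1{\eta-\tau}-\frac1{\eta-1}\Big)d\eta. \tag{20}
$$
The right side converges uniformly to its value $E(\xi)$ at $\tau=0$. This value is unitary because $F$ is unitary for $\tau>0$.

(ii) By (19), the map $\xi\mapsto f_\xi\in L^2$ is smooth with bounded derivatives. The same holds for
$$
\xi\mapsto\eta_+^{iA(\xi)}\,\frac{g(\xi+\eta)-g(\xi)}{\eta(1-\eta)}\in L^1\cap L^2(-\infty,0),
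$$
because each derivative costs at most one factor $1+|\log|\eta||$. Formula (20) at $\tau=0$ proves the assertion about $E$.

The quotient $\delta(k;\xi)^{-1}\delta(k;\xi+h)$ is uniformly bounded and is holomorphic off the segment from $\xi$ to $\xi+h$. Write its difference from $\mathbb I$ as a Cauchy integral over this segment, divide by $h$, and let $h\to0$. This gives
$$
\delta^{-1}\partial_\xi\delta=\frac{C(\xi)}{k-\xi}
$$
for a matrix $C(\xi)$ independent of $k$. With $\hat\delta(\tau;\xi)=\delta(\xi+\tau;\xi)=\tau^{-iA}F$, we have
$$
C=\tau\hat\delta^{-1}(\partial_\xi-\partial_\tau)\hat\delta.
$$
As $\tau\downarrow0$, (19) gives $\partial_\xi\hat\delta=O(\tau^{-1/2})$, and Cauchy's estimate gives $\tau\partial_\tau F\to0$. Thus $C=iE^\dagger AE$. This equals $iW^\dagger W$, since $A=|c(\rho)|^2g$. The limit as $\xi\to-\infty$ follows from (19). ∎

For regular data, (14) shows that $\delta_-^{-1}a$ is unitary on $(-\infty,\xi)$. By reflection, the solution of (17) gives a factorization (6). The function $W$ of Lemma 1 is then the profile (7).

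### 3.3. Scattering data of the solution with a prescribed profile

For any $W\in\mathcal S$, let $\delta^W$ solve (18). It is unitary for real $k>\xi$. With $\rho=|W|^2$ and $V$ as in Section 2.2, set
$$
Q=\begin{pmatrix}0&V\\V^\dagger&0\end{pmatrix},\qquad\Pi=\operatorname{diag}(-\rho,W^\dagger W),\qquad\Delta=\operatorname{diag}\big(\det\delta^W,(\delta^W)^{-1}\big).
$$
Then $\Delta'=i\Pi\Delta/(\xi-k)$.

**Proposition 2.** *The datum $w^W(\cdot,0)$ is regular, and its reflection coefficient $\gamma^W$ satisfies*
$$
W(k)=c(\rho(k))\lim_{\tau\downarrow0}\tau^{2i\rho(k)}\gamma^W(k)\,(\delta^W\det\delta^W)(k;k-\tau),\qquad k\in\mathbb R. \tag{21}
$$

*Proof.* Fix $k\in\mathbb R$. At a fixed time $t$, put $\psi=e^{-i\theta\sigma}\phi$ and $z=(\xi-k)/\epsilon$. The spatial Lax equation becomes
$$
\phi_z=\mathcal A\phi,\qquad\mathcal A=\tfrac i2z\sigma-iQ.
$$
Since $\Phi+\theta=z^2/4$, the matrix $s(k)$ is the propagator of $y=e^{-iz^2\sigma/4}\phi$ from $z=+\infty$ to $z=-\infty$. Fix $R\ge1$. We write $\approx$ for equality up to an error whose upper limit as $t\to\infty$ is $O(1/R)$.

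*The region $|z|\ge R$.* Let $T=\mathbb I+\sigma Q/z$. Since $\sigma Q=-Q\sigma$ is skew-Hermitian, $T^{-1}$ has norm at most one. Direct multiplication gives
$$
\mathcal AT-T_z-T\Big(\frac i2z\sigma+\frac{i\sigma Q^2}z\Big)=\frac{\sigma Q+iQ^3}{z^2}-\frac{\epsilon\sigma Q'}z.
$$
By (12), the right side has norm $O(1/R+\epsilon L^2)$ in $L^1(|z|\ge R)$. Replacing $\sigma Q^2$ by $\Pi$ costs a further $O(L^3/t)$. The remaining generator is skew-Hermitian. Hence, on both half-lines, the propagator of $y$ is $\approx$ that of $y_z=i\Pi y/z$.

*The region $|z|\le R$.* Here $V$ differs by $O(\epsilon RL)$ from the constant $V_0=e^{i\rho(k)L}W(k)$. Consider the equation with $V=V_0$, and evaluate $\rho,W,\Pi$ at $k$. By the preceding calculation, its solutions satisfy
$$
y=|z|^{i\Pi}y^\pm+O(1/|z|)\qquad(z\to\pm\infty).
$$
Define $S$ by $y^-=Sy^+$.

If $V_0=0$, then $S=\mathbb I$. Otherwise $y$ changes only in the plane with orthonormal basis $\binom10$ and $\rho^{-1/2}\binom0{V_0^\dagger}$. In this basis, the recurrence relations for the parabolic cylinder functions show that
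$$
\phi=e^{-\pi\rho/4}\begin{pmatrix}-\sqrt\rho\,e^{-i\pi/4}D_{i\rho-1}(\zeta)\\ D_{i\rho}(\zeta)\end{pmatrix},\qquad\zeta=e^{-i\pi/4}z,
$$
is a solution.

By [21, §12.9], $D_\alpha(\zeta)\sim\zeta^\alpha e^{-\zeta^2/4}$ on $\arg\zeta=-\pi/4$. On $\arg\zeta=3\pi/4$ one must add the term $-\sqrt{2\pi}\,\Gamma(-\alpha)^{-1}e^{i\pi\alpha}\zeta^{-\alpha-1}e^{\zeta^2/4}$. This solution therefore has
$$
y^+=(0,1)^T,\qquad y^-=e^{-\pi\rho}\big(\sqrt\rho/c(\rho),\,1\big)^T.
$$
In both cases,
$$
S_{22}=e^{-\pi W^\dagger W},\qquad S_{12}S_{22}^{-1}=V_0/c(\rho).
$$

*Matching.* Composing the three propagators gives
$$
s(k)\approx\Delta(k;k-\epsilon R)^{-1}R^{i\Pi}S\,\mathcal U,
$$
where $\mathcal U$ is unitary and block diagonal. As $s$ depends on neither $t$ nor $R$, we conclude that $|\det a(k)|=e^{-\pi\rho(k)}\ne0$. For large $R$, the quotient $s_{12}s_{22}^{-1}$ gives
$$
c(\rho)\,\gamma^W(k)\,(\delta^W\det\delta^W)(k;k-\epsilon R)\approx R^{-2i\rho}V_0=(\epsilon R)^{-2i\rho}W(k).
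$$
For each $R$, the number $\tau=\epsilon R$ runs through all small positive values. Letting $R\to\infty$ proves (21).

We have shown that $Z=\emptyset$ and that $\mathfrak m$ has absolutely continuous part $2|W|^2d\eta$. On the other hand, (12) gives $\mathfrak m(\mathbb R)=\|w^W\|_{L^2}^2=2\int|W|^2$. Thus $\mathfrak m$ has no point masses, and there are no zeros $\kappa_j$. ∎

**Theorem 2.** *The profile map $w_0\mapsto W$ is a bijection from the regular data onto $\mathcal S$. The regular solution with profile $W$ is $w^W$, so it has the expansion (12) in every Schwartz seminorm. Its reflection coefficient is recovered from $W$ by (18) and (21). Every $\gamma\in\mathcal S$ arises in this way.*

*Proof.* Given $\gamma\in\mathcal S$, define $W$ by Lemma 1. Then $\delta^W=\delta$, and the same lemma gives
$$
\delta(k;k-\tau)=\tau^{-iA(k-\tau)}F(\tau;k-\tau)=\tau^{-iA(k)}E(k)+o(1).
$$
Hence (21) also holds with $\gamma$ in place of $\gamma^W$. Since $\delta(k;k-\tau)$ is unitary, $\gamma^W=\gamma$.

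Suppose that two regular solutions, with matrices $M$ and $\tilde M$, have the same reflection coefficient. By (15), $M\tilde M^{-1}$ is unitary on $\mathbb R$. Reflection and Liouville's theorem give $M=\tilde M$, so the solutions coincide.

A regular solution with profile $W$ is therefore $w^W$, which proves injectivity. For any $W\in\mathcal S$, the solution $w^W$ is regular by Proposition 2, and it determines $W$ through (12). Its profile must then be $W$. ∎

## 4. Reduction to regular data

Let $w_0\in\mathcal S$ be arbitrary. Fix a closed interval $J$, possibly unbounded, with $J\cap Z=\emptyset$.

The zeros of $\det a$ in $\overline{\mathbb C}_-$ form a compact set whose accumulation points lie in $Z$. Hence the set $P$ of zeros with real part in $J$ is finite. The other zeros form two compact sets, one on each side of the strip $\operatorname{Re}k\in J$.

Enclose the left set in an open disc $\mathbb D_-$ and the right set in an open disc $\mathbb D_+$. Choose the centers real and the closures disjoint from the strip. If one of the sets is empty, omit its disc and all conditions that refer to it. Put $\Omega=(\mathbb C\cup\{\infty\})\setminus(\mathbb D_-\cup\mathbb D_+)$. Below, "near" a set means in a neighborhood of it.

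### 4.1. Factorization of the scattering data

**Lemma 2.** *Let $\mathbb D$ be a disc with real center $k_c$, and let $u$ be holomorphic and para-unitary near $\partial\mathbb D$. Then $u=\beta v$ with para-unitary factors, where $v$ is holomorphic near $\overline{\mathbb D}$, $\beta$ is holomorphic near the complement of $\mathbb D$, and $\beta(\infty)=\mathbb I$.*

*Proof.* Birkhoff's theorem [22] gives $u=\beta dv$ with $d=\operatorname{diag}((k-k_c)^{\nu_j})$ and $\nu_j\in\mathbb Z$. Here $\beta$ and $v$ are holomorphic and invertible in the stated regions. The identity $u^\sharp u=\mathbb I$ becomes
$$
d\,\beta^\sharp\beta\,d=(vv^\sharp)^{-1}.
$$
If $\nu_j<0$, the $(j,j)$ entry extends to an entire function vanishing at infinity. This is impossible, because that entry is positive on $\mathbb D\cap\mathbb R$. Inverting the identity excludes $\nu_j>0$ in the same way.

Thus $d=\mathbb I$, and we may normalize $\beta(\infty)=\mathbb I$. Both sides then equal $\mathbb I$ by Liouville's theorem. ∎

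**Lemma 3.** *There are a regular solution $\tilde w$, with scattering data $\tilde a,\tilde\gamma$, and para-unitary $n\times n$ functions $\beta_\pm$ such that:*

(i) *$\beta_+$ is holomorphic near the complement of $\mathbb D_-$, $\beta_+(\infty)=\mathbb I$, and $\beta_-$ is holomorphic near $\overline{\mathbb D}_-$;*

(ii) *$\tilde\gamma=\gamma\beta_+\det\beta_+$ near $\Omega\cap\mathbb R$;*

(iii) *$a\beta_-=\beta_+\tilde a$ in $\overline{\mathbb C}_-$ near $\partial\mathbb D_-$.*

*Proof.* Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near $Z$ and equals one near $\Omega\cap\mathbb R$. If $\mathbb D_-$ is absent, take $\beta_+=\mathbb I$ and $\tilde\gamma=\chi\gamma$, and apply Theorem 2.

Otherwise put $\hat b=\chi b$, so that $\sup|\hat b|<1$. Wiener–Hopf factorization of positive matrix functions [22] gives a function $\hat a$, holomorphic in $\mathbb C_-$ and smooth and invertible on its closure, with
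$$
\hat a^\dagger\hat a=\mathbb I-\hat b^\dagger\hat b\quad\text{on }\mathbb R.
$$
The function $u=a\hat a^{-1}$ is unitary where $\chi=1$. It is invertible on the lower half of $\partial\mathbb D_-$. By reflection and Lemma 2, $u=\beta_+v$ near this circle.

In $\overline{\mathbb C}_-$, define $a_1=v\hat a$ inside $\mathbb D_-$ and $a_1=\beta_+^{-1}a$ outside. The two definitions agree near the circle. Let $\omega$ be a smooth unimodular function on $\mathbb R$ that equals $\det\beta_+$ near $\mathbb R\setminus\mathbb D_-$. Set
$$
\tilde\gamma=\omega\,\hat b\,a_1^{-1},
$$
with the value zero where $\chi=0$. Then $\tilde\gamma\in\mathcal S$, and (ii) holds. Theorem 2 provides $\tilde w$.

Near $\overline{\mathbb D}_-\cap\mathbb R$ we have
$$
a_1^\dagger(\mathbb I+\tilde\gamma^\dagger\tilde\gamma)a_1=\hat a^\dagger\hat a+\hat b^\dagger\hat b=\mathbb I.
$$
By (14), $\beta_-=a_1^{-1}\tilde a$ is unitary there. It is holomorphic and invertible in the lower half of a slightly larger disc. Reflection gives (i), and (iii) holds by construction. ∎

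From now on, a tilde marks the objects associated with $\tilde w$. Set
$$
B_\pm=\operatorname{diag}(1/\det\beta_\pm,\ \beta_\pm),\qquad H(k)=M(0,0;k)B_+(k).
$$

### 4.2. Dressing factors

A *dressing factor* is a rational para-unitary matrix that equals $\mathbb I$ at infinity and has poles only in $P\cup P^*$. If $P=\emptyset$, it is the identity. The construction below is classical [19]; we need its uniformity.

**Lemma 4.** *Let $X^{\pm1}$ be meromorphic near $P$, with poles of order at most $m$.*

(i) *There is a unique dressing factor $\mathcal R[X]$ such that $X\mathcal R[X]^{-1}$ is holomorphic and invertible near $P$. Outside any fixed neighborhood of $P\cup P^*$, we have $|\mathcal R[X]^{\pm1}|\le C$.*

(ii) *Fix disjoint closed discs in $\mathbb C_-$ centered at the points of $P$. If $\Xi$ is holomorphic on them and $|\Xi-\mathbb I|\le\varrho\le\frac12$, then*
$$
\big|\mathcal R[X\Xi]^{[1]}-\mathcal R[X]^{[1]}\big|\le C\varrho.
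$$

*The constants depend on $X$ only through $m$.*

*Proof.* (i) Let $e_\kappa=(k-\kappa)/(k-\kappa^*)$ and $e=\prod_{\kappa\in P}e_\kappa^m$. The matrix $eX$ is holomorphic near $P$. If it is singular at $\kappa$, multiply it on the right by $\mathbb I-\pi+e_\kappa^{-1}\pi$, where $\pi$ is the orthogonal projection onto its kernel at $\kappa$. The product is holomorphic, and its determinant vanishes to lower order. Finitely many steps produce $X\mathcal R[X]^{-1}$.

The quotient of two admissible factors is regular at $P$ and, by symmetry, at $P^*$. It is therefore $\mathbb I$.

The functions $e\,\mathcal R[X]^{\pm1}$ are holomorphic and bounded in $\mathbb C_-$ and unitary on $\mathbb R$. The maximum principle and symmetry give the bound.

(ii) Write $\mathcal R_0=\mathcal R[X]$ and $\mathcal R_1=\mathcal R[X\Xi]$. The matrix $\mathcal R_0\Xi\mathcal R_1^{-1}$ is holomorphic and invertible in the discs. Hence $\mathcal R_0(\Xi^\sharp)^{-1}\mathcal R_1^{-1}$ is holomorphic in the conjugate discs. By (i), these matrices differ from $\mathcal R_0\mathcal R_1^{-1}$ by $O(\varrho)$ on the boundary circles. All residues of $\mathcal R_0\mathcal R_1^{-1}$ are therefore $O(\varrho)$, and their sum is $\mathcal R_0^{[1]}-\mathcal R_1^{[1]}$. ∎

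### 4.3. Comparison with the regular solution

**Proposition 3.** *Let*
$$
\mathcal R=\mathcal R[He^{-i\Phi\sigma}\tilde M^{-1}],\qquad C_J=(\mathfrak m-\tilde{\mathfrak m})(\{\eta\ge\inf J\}).
$$
*For every $N$, uniformly for $\xi\in J$ and $t\ge1$,*
$$
\begin{aligned}
w&=\tilde w+2\mathcal R^{[1]}_{12}+O\big((t\langle\xi\rangle)^{-N}\big),\\
I&=\tilde I+C_J+2i\mathcal R^{[1]}_{11}+O\big((t\langle\xi\rangle)^{-N}\big).
\end{aligned}\tag{22}
$$

*Proof.* *Step 1: the comparison matrix.* Define $G=MB_+\tilde M^{-1}$ in $\overline{\mathbb C}_-$ near $\Omega$. By (15) and Lemma 3(ii), it equals the unitary matrix $\mu_+B_+\tilde\mu_+^{-1}$ on the real axis. Thus $G$ extends to a para-unitary meromorphic function near $\Omega$. Its poles lie in $P\cup P^*$, and $G(\infty)=\mathbb I$.

Near $\partial\mathbb D_-\cap\mathbb R$, Lemma 3(ii) and (iii) show that $B_+\tilde s$ and $sB_-$ have the same last $n$ columns. Both lie in $SU(n+1)$, so they are equal. Consequently,
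$$
G=\mu_\pm B_\pm\tilde\mu_\pm^{-1}\quad\text{on }\mathbb R\text{ near }\partial\mathbb D_\pm. \tag{23}
$$

Let $\Psi$ and $\tilde\Psi$ solve the two Lax pairs, with value $\mathbb I$ at $(x,t)=(0,0)$. They are entire and para-unitary in $k$. Since $B_+$ commutes with $\sigma$,
$$
G=\Psi G^0\tilde\Psi^{-1},\qquad G^0=G(0,0;\cdot).
$$
Near $P$ we also have $G=\Psi He^{-i\Phi\sigma}\tilde M^{-1}$. Hence $G\mathcal R^{-1}$ is holomorphic and invertible at $P$ and, by symmetry, at $P^*$.

*Step 2: extension into the discs.* Fix a sign. Write $\mathbb D$, $\mu$, $\tilde\mu$ and $B=\operatorname{diag}(B_1,B_2)$ for the objects with that sign, with the Jost matrices evaluated at $(0,0)$. Call a function *flat* if it is smooth up to $\mathbb R$ and vanishes there with all derivatives. A smooth function that vanishes on $\mathbb R$ and has flat $\bar\partial$-derivative is itself flat.

By Borel's lemma, $\mu B\tilde\mu^{-1}$ extends from the real diameter to a smooth function with flat $\bar\partial$-derivative. By (23), this extension differs from $G^0$ by a flat function near $\partial\mathbb D$. Using a cutoff, we obtain an extension $G^\flat$ that equals $G^0$ near $\partial\mathbb D$ and still has flat $\bar\partial$-derivative.

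Fix the upper or lower half of $\mathbb D$. Let $j\in\{1,2\}$ label the block $\mu_j$ that is holomorphic there, and let $l$ be the other label. Consider the linear conditions
$$
X\tilde\mu_j=\mu_jB_j,\qquad\mu_l^\sharp X=B_l\tilde\mu_l^\sharp \tag{24}
$$
on a square matrix $X$. Their coefficients are holomorphic in the half-disc and smooth on its closure.

The identity $\mu_l^\sharp\mu_j=0$ continues from the real axis. As the blocks have full rank, $\ker\mu_l^\sharp=\operatorname{ran}\mu_j$, and likewise for $\tilde\mu$. It follows that (24) is solvable. Indeed, the first condition defines $X$ on $\operatorname{ran}\tilde\mu_j$, where both sides of the second vanish. On a complementary subspace, the second can be solved because $\mu_l^\sharp$ is onto.

The homogeneous solutions are exactly the matrices $\mu_jh\tilde\mu_l^\sharp$, and they form a space of constant dimension $n$. Hence the orthogonal projection onto the affine solution space of (24) depends smoothly on $k$. Let $\hat G$ be the projection of $G^\flat$.

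The errors made by $G^\flat$ in (24) vanish on the diameter and have flat $\bar\partial$-derivatives, so they are flat. Near the circle they vanish by analytic continuation. Therefore $\hat G-G^\flat$ is flat and vanishes near the circle. The four half-discs thus give a smooth extension $\hat G$ of $G^0$ into both discs.

Applying $\bar\partial$ to (24) gives $\bar\partial\hat G=\mu_jh\tilde\mu_l^\sharp$, where $h$ is flat and independent of $(x,t)$. It follows that
$$
\Psi\,\bar\partial\hat G\,\tilde\Psi^{-1}=e^{2(-1)^ji\Phi}\,\mu_j(x,t)\,h\,\tilde\mu_l^\sharp(x,t).
$$
We have $j=2$ in the upper half of $\mathbb D_+$ and the lower half of $\mathbb D_-$. These are precisely the half-discs on which
$$
\operatorname{Im}\Phi=4t\operatorname{Re}(k-\xi)\operatorname{Im}k
$$
is positive. Moreover, $|\operatorname{Re}(k-\xi)|\ge c_0\langle\xi\rangle$ on the discs for $\xi\in J$, with $c_0>0$. The Jost blocks have norm at most one, so
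$$
|\Psi\,\bar\partial\hat G\,\tilde\Psi^{-1}|\le C_N|\operatorname{Im}k|^Ne^{-8c_0t\langle\xi\rangle|\operatorname{Im}k|}=O\big((t\langle\xi\rangle)^{-N}\big).
$$

*Step 3: the coefficient at infinity.* The pole orders of $(He^{-i\Phi\sigma}\tilde M^{-1})^{\pm1}$ do not depend on $(x,t)$. By Lemma 4, $\mathcal R^{-1}$ is uniformly bounded on the discs. Stokes' theorem now gives
$$
G^{[1]}-\mathcal R^{[1]}=\frac1\pi\iint_{\mathbb D_-\cup\mathbb D_+}\Psi\,\bar\partial\hat G\,\tilde\Psi^{-1}\mathcal R^{-1}\,d^2k=O\big((t\langle\xi\rangle)^{-N}\big). \tag{25}
$$
Since $G^{[1]}=M^{[1]}+B_+^{[1]}-\tilde M^{[1]}$, the $(1,2)$ block and (16) prove the first line of (22).

*Step 4: the mass.* Using (5), write $\det a/\det\tilde a=f_1f_2$. Here $f_1$ collects the zeros in $\mathbb D_-$ and the integrals over $\mathbb D_-\cap\mathbb R$.

By Lemma 3(ii), $\rho=\tilde\rho$ near $\Omega\cap\mathbb R$. Hence $f_1$ is holomorphic and nonzero near the complement of $\mathbb D_-$, with $f_1(\infty)=1$. Likewise, $f_2$ is holomorphic and nonzero near $\overline{\mathbb D}_-$.

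Lemma 3(iii) gives $f_1/\det\beta_+=1/(f_2\det\beta_-)$ near the circle. By Liouville's theorem, $\det\beta_+=f_1$. Therefore
$$
G^{[1]}_{11}=\frac i2\Big[\int_x^\infty(|w|^2-|\tilde w|^2)\,dy-(\mathfrak m-\tilde{\mathfrak m})(\mathbb D_-\cap\mathbb R)\Big]=\frac i2\big(\tilde I-I+C_J\big).
$$
The last equality uses the total masses and the fact that $\mathfrak m=\tilde{\mathfrak m}$ on $\{\eta<\inf J\}\setminus\mathbb D_-$. The $(1,1)$ entry of (25) completes the proof. ∎

## 5. Proof of Theorem 1

We first identify the profile of the comparison solution.

**Lemma 5.** *Let $J$ be a closed interval disjoint from $\Lambda$. For $\xi\in J$, the factorization (6) exists and is unique, and $\delta=\beta_+\tilde\delta$. The limit (7) exists and equals $\tilde W(\xi)$.*

*Proof.* Given two factorizations, we have $\delta_1^{-1}\delta_2=\check\delta_1\check\delta_2^{-1}$ on the lower half of the line $\operatorname{Re}k=\xi$. By symmetry this also holds on the upper half. The two sides define a bounded function with a removable singularity at $\xi$. It equals $\mathbb I$ by Liouville's theorem.

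For existence, put $\delta=\beta_+\tilde\delta$. In the quadrant $\operatorname{Re}k<\xi$, $\operatorname{Im}k<0$, put
$$
\check\delta=(\tilde\delta^{-1}\tilde a)\,(\tilde a^{-1}\beta_+^{-1}a),
$$
where the second factor is continued into $\mathbb D_-$ as $\beta_-^{-1}$. Since $P=\emptyset$, both factors are bounded and holomorphic with bounded inverses. They are unitary on $(-\infty,\xi)$ by (14) and Lemmas 1 and 3. Reflection extends $\check\delta$ to the left half-plane.

Finally, Lemma 3(ii) gives $\rho(\xi)=\tilde\rho(\xi)$ and
$$
\gamma(\xi)\,(\beta_+\det\beta_+)(\xi+\tau)=\tilde\gamma(\xi)+O(\tau).
$$
Hence the limit (7) is $\tilde W(\xi)$. ∎

Let $K$ be as in Theorem 1. Since $\Lambda$ is compact, $K$ is covered by finitely many closed intervals disjoint from $\Lambda$. Let $J$ be one of them.

On $J$ we have $W=\tilde W$, and the arbitrariness of $J$ shows that $W$ is smooth off $\Lambda$. We also have $\mathcal R=\mathbb I$, and $\mathfrak m=\tilde{\mathfrak m}$ on $J$, so that $\tilde I_0+C_J=I_0$ there. By Proposition 3, both $w-\tilde w$ and $(I-I_0)-(\tilde I-\tilde I_0)$ are $O((t\langle\xi\rangle)^{-N})$ for every $N$.

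By Theorem 2, $\tilde w=w^{\tilde W}$, so Proposition 1 applies. The coefficients $Y_j$ and $I_j$, $j\ge1$, depend only on the derivatives of the profile at the point $\xi$. This proves (9), and it proves (8) for $\lambda=0$ with $X_j=Y_j$.

For general $\lambda$, use (4) and define $X_j$ by the formal identity
$$
\sum_{j\ge0}t^{-j}X_j=\Big(\sum_{j\ge0}t^{-j}Y_j\Big)\exp\Big(i\lambda\sum_{j\ge1}t^{-j}I_j\Big).
$$
Taylor's formula gives (8) with the stated degrees and remainder. ∎

**Remark 1.** The errors for $p=0$ are optimal. Let $q_{\rm lead}$ be the leading term of (8). On every ray $\xi\notin\Lambda$ with $\rho'(\xi)\ne0$, we have $\rho(\xi)>0$, and the case $p=1$ gives
$$
|q-q_{\rm lead}|\sim\frac{\rho'^2\sqrt\rho}{16\sqrt2}\,\frac{\log^2t}{t^{3/2}},\qquad I-I_0\sim-\frac{\rho\rho'}4\,\frac{\log t}t.
$$
Such rays exist unless $b\equiv0$. Indeed, otherwise the smooth function $|b|^2=1-e^{-2\pi\rho}$ has zero derivative on a dense set, and it vanishes at infinity. Thus the mass estimate of [13] is sharp, whereas its estimate for $q$ improves by the factor $t^{-1/2}\log t$.

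## 6. Expansions along the soliton rays

We return to an arbitrary closed interval $J$ disjoint from $Z$. By Proposition 3, it remains to expand $\tilde M$ near $P$. In this section $\rho,Y_l,Q,\Pi,\Delta$ are formed from $\tilde W$.

The matrix $m=e^{i\theta\sigma}\tilde Me^{-i\theta\sigma}$ satisfies
$$
\epsilon^2m'=\tfrac i2(\xi-k)[\sigma,m]-i\epsilon Qm. \tag{26}
$$
By (12), $Q\sim\sum_l\epsilon^{2l}Q_l$, where $Q_l$ is obtained from $Q$ by replacing $V$ with $8^le^{i\rho L}Y_l$. For $k\in\mathbb C_-$, we seek $m\sim\sum_j\epsilon^jm_j$, with $m_j$ block diagonal for even $j$ and block off-diagonal for odd $j$. Omitting terms with negative indices, we obtain
$$
\begin{aligned}
(\xi-k)\,\sigma m_j&=\sum_{l\ge0}Q_lm_{j-1-2l}-im_{j-2}'&&(j\text{ odd}),\\
m_j'&=-i\sum_{l\ge0}Q_lm_{j+1-2l}&&(j\text{ even}).
\end{aligned}\tag{27}
$$

For even $j$, eliminating $m_{j+1}$ gives $m_j'=i\Pi m_j/(\xi-k)$ plus terms of lower index. We take $m_0=\Delta$. For even $j\ge2$ we solve by variation of constants, with $m_j=0$ at $\xi=-\infty$. In particular, $m_1=\sigma Q_0\Delta/(\xi-k)$. Set
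$$
\tilde M^{(p)}=e^{-i\theta\sigma}\Big(\sum_{j=0}^p\epsilon^jm_j\Big)e^{i\theta\sigma}.
$$

**Lemma 6.** *For every $p$ there is $d_p$ such that $\tilde M=\tilde M^{(p)}+O(\epsilon^{p+1}L^{d_p})$, uniformly for $x\in\mathbb R$ and $k$ in compact subsets of $\mathbb C_-$.*

*Proof.* By induction, each $m_j$ is holomorphic in $k$ and bounded by a power of $L$. The functions $m_j'$, and $m_j$ itself for odd $j$, are Schwartz in $\xi$, with each seminorm bounded by a power of $L$.

For odd $p$, the truncated series satisfies (26) through order $\epsilon^{p+1}$. Since $\tilde M^{-1}$ is uniformly bounded, $\Xi=\tilde M^{-1}\tilde M^{(p)}$ satisfies
$$
\Xi_x=ik[\sigma,\Xi]+r,\qquad\|r\|_{L^1(dx)}=O(\epsilon^pL^d)
$$
for some $d$.

The diagonal blocks of $\Xi$ tend to the identity as $x\to+\infty$, so they differ from it by at most $\|r\|_{L^1}$. Each off-diagonal block is a bounded solution of an equation $f_x=\pm2ikf+r_\pm$, where $r_\pm$ is a block of $r$. As $\operatorname{Im}k\ne0$, this solution is unique and has size at most $\|r\|_{L^1}$. Taking more terms than required proves the lemma. ∎

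Let $\tilde w^{(p)}=(2t)^{-1/2}e^{2i\theta+i\rho L}Y^{(p)}$, and let $\tilde I^{(p)}=\sum_{j\le p}t^{-j}\tilde I_j$. Define
$$
\mathcal B^{(p)}=\mathcal R\big[He^{-i\Phi\sigma}(\tilde M^{(p)})^{-1}\big]^{[1]},\qquad I^{(p)}=\tilde I^{(p)}+C_J+2i\mathcal B^{(p)}_{11}.
$$
These quantities are computed from the time-independent data $\tilde W$, $H$ and $C_J$. The computation uses (11), (13), (18), (27), and the finitely many projections in Lemma 4.

**Theorem 3.** *Let $q_0\in\mathcal S$ be arbitrary, and let $J$ be a closed interval disjoint from $Z$. For every $p\ge0$ there is $d_p$ such that*
$$
\begin{aligned}
q&=\big(\tilde w^{(p)}+2\mathcal B^{(p)}_{12}\big)e^{i\lambda I^{(p)}}+O\big(t^{-(p+1)/2}L^{d_p}\big),\\
I&=I^{(p)}+O\big(t^{-(p+1)/2}L^{d_p}\big)
\end{aligned}
$$
*as $t\to+\infty$, uniformly for $\xi\in J$. If $Z=\emptyset$, one may take $J=\mathbb R$, $\tilde\gamma=\gamma$ and $H=M(0,0;\cdot)$, and the expansions are uniform on the whole line.*

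*Proof.* Apply Lemma 4(ii) with $X=He^{-i\Phi\sigma}(\tilde M^{(p)})^{-1}$ and $\Xi=\tilde M^{(p)}\tilde M^{-1}$. By Lemma 6,
$$
\mathcal R^{[1]}=\mathcal B^{(p)}+O(\epsilon^{p+1}L^{d_p}).
$$
Insert this and Proposition 1 into (22). This gives the expansions of $w$ and $I$. The matrix $\mathcal B^{(p)}$ is bounded by Lemma 4(i) and skew-Hermitian by para-unitarity. Thus $I^{(p)}$ is real, and (4) gives the formula for $q$. ∎

**Remark 2.** Theorem 3 allows multiple eigenvalues and solitons with equal velocities. The only rays not covered by Theorems 1 and 3 are those with $\xi$ in the compact null set $Z$. We make no claim on these rays, and the constants may grow as $J$ approaches $Z$.
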